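\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}
\title{A short proof of the multiplicative ergodic theorem for von Neumann algebra valued cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
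\maketitle

\begin{abstract}
Bowen, Hayes and Lin proved a Multiplicative Ergodic Theorem (MET) for semi-finite von Neumann algebras. We deduce it from Birkhoff's theorem and one inequality for operator logarithms, which we prove directly. The argument covers infinite traces and unbounded cocycles, and it uses neither Kingman's theorem nor the Karlsson--Margulis theorem.
\end{abstract}

\noindent
{\bf Keywords}: Multiplicative Ergodic Theorem, von Neumann algebra, Banach limit\\
{\bf MSC}: 37H15, 46L51

\tableofcontents

\section{Introduction}

\subsection{The MET for matrices}
Throughout, $f$ is an ergodic measure-preserving transformation of a probability space $(X,\mu)$, not necessarily invertible, and $\N=\{0,1,2,\dots\}$. A map $c$ from $\N\times X$ to a group is a {\bf cocycle} if
$$c(n+k,x)=c(n,f^kx)\,c(k,x)\qquad\text{for all $n,k\in\N$ and a.e. $x$.}$$
Suppose that $c$ is measurable, that its values are invertible $d\times d$ matrices, and that $\log^+\|c(1,x)^{\pm1}\|$ are integrable. Write $|g|=(g^*g)^{1/2}$. One form of Oseledets' theorem \cite{Ose} says that $|c(n,x)|^{1/n}$ converges almost surely to a positive matrix $\La(x)$, the {\bf limit operator}. The Lyapunov exponents and the Oseledets flag can be read off from the spectral decomposition of $\La(x)$.

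\subsection{Previous literature}
Ruelle \cite{Rue} and Ma\~n\'e \cite{Man} carried the MET over to infinite dimensions under compactness assumptions. Kaimanovich \cite{Kai} recast it as the statement that orbits in a symmetric space stay sublinearly close to geodesic rays. Karlsson and Margulis \cite{KM} proved that statement in every complete CAT(0) space, and applied it to Hilbert--Schmidt perturbations of the identity. For one operator $T$ in a $\mathrm{II}_1$ factor, the convergence of $|T^n|^{1/n}$ is due to Haagerup and Schultz \cite{HS}.

The theorem treated here is that of Bowen, Hayes and Lin \cite{BHL}. Their starting point is the Riemannian geometry of the bounded positive invertible elements of a finite algebra, developed by Andruchow and Larotonda \cite{AL}. They extend this geometry first to unbounded operators and then to infinite traces, showing at each stage that the exponential map is a homeomorphism and that the cone is a complete CAT(0) space. They then apply the Karlsson--Margulis theorem, whose proof rests on a refinement of Kingman's subadditive ergodic theorem.

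\subsection{von Neumann algebras}
Fix a von Neumann algebra $M$ with a faithful normal semi-finite trace $\tau$. We write $\rL^0=\rL^0(M,\tau)$ for the $*$-algebra of $\tau$-measurable operators; all sums, products and inverses are taken in this algebra. For $T\in\rL^0$ put $\|T\|_2=\tau(T^*T)^{1/2}\in[0,\infty]$. The operators with $\|T\|_2<\infty$ form the Hilbert space $\rL^2=\rL^2(M,\tau)$, and its self-adjoint part $\rL^2_{sa}$ is a real Hilbert space. Following \cite{BHL}, set
\begin{gather*}
\GL^2(M,\tau)=\{g\in\rL^0:~g\text{ is invertible in }\rL^0\text{ and }\log|g|\in\rL^2\},\\
\cP=\exp(\rL^2_{sa}),\qquad d_\cP(y,z)=\|\log(y^{-1/2}zy^{-1/2})\|_2\quad(y,z\in\cP).
\end{gather*}
Thus $\cP$ is the set of positive elements of $\GL^2(M,\tau)$. That $\GL^2(M,\tau)$ is a group and that $d_\cP$ is a metric will come out of the proof.

\subsection{Main result}

\begin{thm}[Bowen--Hayes--Lin]\label{thm:main}
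Let $c:\N\times X\to\GL^2(M,\tau)$ be a cocycle. Suppose that the function $x\mapsto\|\log|c(n,x)|\,\|_2$ is measurable for every $n$ and integrable for $n=1$. Then there are a constant $D\ge0$ and, for a.e. $x$, an operator $\La(x)\in\cP$ such that, as $n\to\infty$,
\begin{enumerate}
\item $\frac1n\|\log(c(n,x)^*c(n,x))\|_2\to D$;\label{I:drift}
\item $\frac1n\log|c(n,x)|\to\log\La(x)$ in $\rL^2(M,\tau)$;\label{I:L2}
\item $\frac1n d_\cP(|c(n,x)|^2,\La(x)^{2n})\to0$ and $\frac1n d_\cP(|c(n,x)|,\La(x)^{n})\to0$;\label{I:track}
\item $|c(n,x)|^{1/n}\to\La(x)$ with respect to $d_\cP$ and in measure.\label{I:root}
\end{enumerate}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.1]{BHL}, where $c$ has bounded, boundedly invertible values and is measurable for the strong operator topology. It also contains the unbounded version \cite[Theorem 6.2]{BHL}.\footnote{Numbering follows the arXiv version. In Theorem 6.2 there, ``$\La(x)\in\rL^2(M,\tau)$'' should be read as $\log\La(x)\in\rL^2(M,\tau)$, as its proof shows.} The measurability hypotheses are compared in \S\ref{sec:measurability}. We do not need to assume $D>0$.
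\end{remark}

\begin{example}[The abelian case]
Let $M=\rL^\infty(Y,\nu)$. Then $\log|gh|=\log|g|+\log|h|$, so $\log|c(n,x)|$ is a Birkhoff sum with values in $\rL^2(Y,\nu)$, and $d_\cP(y,z)=\|\log y-\log z\|_2$. Theorem \ref{thm:main} becomes the pointwise ergodic theorem for Hilbert space valued functions.
\end{example}

\subsection{Proof overview}
In a general algebra, the additivity of the logarithm is replaced by the inequality
\begin{equation}\label{E:key}
\big\|\log|gh|-\log|h|\big\|_2\le\big\|\log|g|\big\|_2 .
\end{equation}
For bounded operators it holds because the difference on the left is the image of $\log|g|$ under a unital, positive, trace-preserving map. Fatou's lemma extends it to unbounded operators. Finiteness of the trace plays no role.

Put $A_n=\log|c(n,x)|^2$ and $a_n=a_n(x)=\|A_n\|_2$. For any Banach limit $\Lim$, the function
$$b_k(x)=\Lim_n\big(a_{k+n}(x)-a_n(f^kx)\big)$$
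is a Birkhoff sum. For a suitable choice of $\Lim$, Birkhoff's theorem shows that $a_k/k$ and $b_k/k$ have the same limit $D$. Let $\xi$ be the weak Banach limit of the directions $A_n/a_n$. Inequality \eqref{E:key} gives $\ip{A_k,\xi}\ge b_k$, and therefore
$$\|A_k-kD\xi\|_2^2\le a_k^2-2kDb_k+k^2D^2=o(k^2).$$
So the limit operator is $\La=\exp(D\xi/2)$. Another use of \eqref{E:key} bounds $d_\cP(|c(k,x)|^2,\La^{2k})^2$ by the same quantity.

The limit is thus found in the Hilbert space $\rL^2_{sa}$, and only upper bounds on $d_\cP$ have to survive any passage to the limit. For this reason we never need completeness of $\cP$ or continuity of $\exp:\rL^2_{sa}\to(\cP,d_\cP)$.

The ingredients have the following sources. Inequality \eqref{E:key} is the exponential metric increasing property, which goes back to Mostow for matrices (see \cite[Chapter 6]{Bha}). It is proved in \cite[Lemma 3.5]{AL} for bounded elements of finite algebras and in \cite{BHL} in general. Our proof combines the standard resolvent formula for the logarithm with the argument for the Kadison--Schwarz inequality. Deducing a CAT(0) inequality from \eqref{E:key}, as we do in \S\ref{sec:positive}, is classical for matrices \cite[Chapter 6]{Bha}.

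Extracting an additive cocycle from a subadditive one by averaging and weak compactness is Kingman's idea \cite{Kin}; see also \cite{dJ}. Our Banach limit is an elementary substitute for a medial limit \cite{Mey}. Limits of norming functionals were used by Kohlberg and Neyman \cite{KN}, and by Karlsson \cite{Kar} for cocycles. The closest precedent for our proof of (\ref{I:L2}) is due to Gou\"ezel and Karlsson \cite[Theorem 1.6]{GK}. Using a strengthening of Kingman's theorem, they find a functional that asymptotically norms $\log|c(n,x)|$ in the operator norm, and they note that for a Hilbert norm this forces convergence. Karlsson and Ledrappier \cite[\S\S3, 5]{KL} obtain ray approximation in proper CAT(0) spaces from Birkhoff's theorem on a skew product, and our proof of (\ref{I:track}) parallels their comparison argument.

\subsection{Organization}
\begin{itemize}
\item \S\ref{sec:prelim} lists the background facts that we use.
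\item \S\ref{sec:GL2} establishes \eqref{E:key}.
\item \S\ref{sec:positive} derives the required estimates for $d_\cP$.
\item \S\ref{sec:proof} contains the ergodic argument and completes the proof.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Polar decomposition}
If $g$ is invertible in $\rL^0$, then so are $|g|^2=g^*g$ and $|g|$, and $g|g|^{-1}$ is a unitary in $M$. Define
$$\ell(g)=\big\|\log|g|\big\|_2\in[0,\infty].$$
For unitaries $u,w\in M$ we have $|ugw|=w^*|g|w$. Together with the polar decomposition, this gives
\begin{equation}\label{E:invariance}
\ell(ugw)=\ell(g)=\ell(g^{-1})=\ell(g^*).
\end{equation}

\subsection{The measure topology}
For $\eps,\delta>0$ let $\cO(\eps,\delta)=\{T\in\rL^0:~\tau(1_{(\eps,\infty)}(|T|))\le\delta\}$. We quote two basic facts of noncommutative integration.
\begin{itemize}
\item The sets $\cO(\eps,\delta)$ are a neighborhood base at $0$ for a topology, the {\bf measure topology}, in which $\rL^0$ is a Hausdorff topological $*$-algebra with jointly continuous multiplication. They satisfy $\cO(\eps,\delta)+\cO(\eps',\delta')\subset\cO(\eps+\eps',\delta+\delta')$. See \cite{Nel} or \cite[\S IX.2]{Tak}.
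\item {\bf Fatou's lemma}: if $T_j\to T$ in measure, then $\|T\|_2\le\liminf_j\|T_j\|_2$. This is \cite[Theorem 3.5(i)]{FK} applied to $T_j^*T_j$.
\end{itemize}
By Chebyshev's inequality, convergence in $\rL^2$ implies convergence in measure. The first part of the next lemma is an easy case of a theorem of Tikhonov \cite{Tik}.

\begin{lem}\label{L:measure}
\begin{enumerate}
\item If $T_j\to T$ in measure, all these operators are self-adjoint, and $F:\R\to\R$ is continuous, then $F(T_j)\to F(T)$ in measure.
\item If $H_j\to H$ and $K_j\to K$ in $\rL^2_{sa}$, then $\log|e^{H_j}e^{K_j}|\to\log|e^He^K|$ in measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $\eps>0$. Convergent sequences in a topological vector space are bounded, so $T$ and all the $T_j$ lie in $R\,\cO(1,\eps)=\cO(R,\eps)$ for some $R$. Choose a real polynomial $p$ with $|F-p|\le\eps$ on $[-R,R]$. Then $(F-p)(T)$ and all the $(F-p)(T_j)$ lie in $\cO(\eps,\eps)$. Since $p(T_j)\to p(T)$ in measure, $F(T_j)-F(T)\in\cO(3\eps,3\eps)$ for large $j$.

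(2): Put $y_j=|e^{H_j}e^{K_j}|^2$ and $y=|e^He^K|^2$. By (1), $y_j^{\pm1}=e^{\pm K_j}e^{\pm2H_j}e^{\pm K_j}$ converges to $y^{\pm1}$ in measure. Now $\log y_j=F(y_j)-F(y_j^{-1})$, where $F(s)=\log\max(s,1)$, and likewise for $y$. Apply (1) again.
\end{proof}

\subsection{Banach limits}
A {\bf Banach limit} is a positive linear functional $s\mapsto\Lim_ns_n$ on $\ell^\infty(\N,\R)$ with $\Lim_n1=1$ and $\Lim_ns_{n+1}=\Lim_ns_n$. These properties imply $\liminf_ns_n\le\Lim_ns_n\le\limsup_ns_n$.

\section{The log-square integrable general linear group}\label{sec:GL2}

\begin{thm}\label{T:key}
For all $g,h\in\GL^2(M,\tau)$,
$$\big\|\log|gh|-\log|h|\big\|_2\le\ell(g).$$
In particular $\ell(gh)\le\ell(g)+\ell(h)$, and $\GL^2(M,\tau)$ is a group.
\end{thm}

\begin{proof}
The last sentence follows from the inequality and \eqref{E:invariance}. Write $h=we^H$ with $w$ unitary and $H=\log|h|$, and let $Z=w^*(\log|g|)w$. Then $|gh|=|e^Ze^H|$ and $\|Z\|_2=\ell(g)$. So we must show that, for $Z,H\in\rL^2_{sa}$,
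\begin{equation}\label{E:reduced}
\|W\|_2\le\|Z\|_2,\qquad\text{where }W=\log|e^Ze^H|-H.
\end{equation}
The truncations $Z1_{[-j,j]}(Z)$ and $H1_{[-j,j]}(H)$ converge to $Z$ and $H$ in $\rL^2$. By Lemma \ref{L:measure}(2) and Fatou's lemma, we may therefore assume that $Z$ and $H$ are bounded.

For $0\le t\le1$ and $r\ge0$ put
$$g_t=e^{tZ}e^H,\qquad y_t=g_t^*g_t,\qquad v=v(t,r)=g_t(y_t+r)^{-1}.$$
The function $v$ is norm continuous and $\|v\|_\infty=O((1+r)^{-1})$ uniformly in $t$. Let $\iint$ denote integration over $[0,1]\times[0,\infty)$. Since $\frac{\dee}{\dee t}y_t=2g_t^*Zg_t$, we have $\frac{\dee}{\dee t}(y_t+r)^{-1}=-2v^*Zv$. Hence
$$W=\frac12(\log y_1-\log y_0)=\frac12\int_0^\infty\big((y_0+r)^{-1}-(y_1+r)^{-1}\big)\,\dee r=\iint v^*Zv.$$
From $\int_0^\infty(y_t+r)^{-2}\,\dee r=y_t^{-1}$ and $g_ty_t^{-1}g_t^*=\id$ we also get
$$\iint v^*v=\id,\qquad\iint vv^*=\id.$$
The formula for $W$ and the first of these identities give
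$$0\le\iint(Zv-vW)^*(Zv-vW)=\iint v^*Z^2v-W^2.$$
Taking traces and using the second identity,
$$\tau(W^2)\le\iint\tau(v^*Z^2v)=\iint\tau(Zvv^*Z)=\tau(Z^2).$$
Here $\tau$ commutes with the integrals: since $Z\in\rL^2$, the functions $v^*Z^2v$ and $Zvv^*Z$ are continuous and integrable for the trace norm as well as the operator norm. This proves \eqref{E:reduced}.
\end{proof}

\section{The geometry of positive definite operators}\label{sec:positive}

For $g,h\in\GL^2(M,\tau)$, the definition of $d_\cP$ and \eqref{E:invariance} give
\begin{equation}\label{E:distance}
d_\cP(|g|^2,|h|^2)=2\ell(|h||g|^{-1})=2\ell(hg^{-1})=2\ell(gh^{-1}).
\end{equation}
So $d_\cP$ is symmetric, and by Theorem \ref{T:key} it is finite and satisfies the triangle inequality. Item (\ref{I:log}) below shows that it separates points.

\begin{prop}\label{P:cone}
Let $y,z\in\cP$ and $0\le t\le1$. Then:
\begin{enumerate}
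\item $\|\log y-\log z\|_2\le d_\cP(y,z)$;\label{I:log}
\item $d_\cP(y,z^t)^2\le(1-t)\|\log y\|_2^2+t\,d_\cP(y,z)^2-t(1-t)\|\log z\|_2^2$;\label{I:convex}
\item $d_\cP(y^t,z^t)\le t\,d_\cP(y,z)$;\label{I:power}
\item if $z_j\in\cP$ and $\log z_j\to\log z$ in $\rL^2$, then $d_\cP(y,z)\le\liminf_jd_\cP(y,z_j)$.\label{I:lsc}
\end{enumerate}
\end{prop}

\begin{proof}
Write $y=e^{2H}$ and $z=e^{2K}$, so that $d_\cP(y,z)=2\ell(e^He^{-K})$.

(\ref{I:log}): Apply Theorem \ref{T:key} to the product $(e^He^{-K})\cdot e^K$.

(\ref{I:convex}): Let $B=\log|e^He^{-tK}|$, so that $d_\cP(y,z^t)=2\|B\|_2$. Apply Theorem \ref{T:key} to each of the two factorizations $e^H\cdot e^{-tK}=(e^He^{-K})\cdot e^{(1-t)K}$. This gives
$$\|B+tK\|_2\le\|H\|_2,\qquad\|B-(1-t)K\|_2\le\tfrac12d_\cP(y,z).$$
Insert these bounds in the Hilbert space identity
$$\|B\|_2^2=(1-t)\|B+tK\|_2^2+t\|B-(1-t)K\|_2^2-t(1-t)\|K\|_2^2$$
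and multiply by $4$.

(\ref{I:power}): By (\ref{I:convex}), applied to the pairs $(y^t,z)$ and $(z,y)$,
\begin{align*}
d_\cP(y^t,z^t)^2&\le t^2(1-t)\|\log y\|_2^2+t\,d_\cP(y^t,z)^2-t(1-t)\|\log z\|_2^2,\\
t\,d_\cP(z,y^t)^2&\le t(1-t)\|\log z\|_2^2+t^2d_\cP(z,y)^2-t^2(1-t)\|\log y\|_2^2.
\end{align*}
Adding the two lines leaves $d_\cP(y^t,z^t)^2\le t^2d_\cP(y,z)^2$.

(\ref{I:lsc}): Write $z_j=e^{2K_j}$. By Lemma \ref{L:measure}(2), $\log|e^He^{-K_j}|\to\log|e^He^{-K}|$ in measure. Apply Fatou's lemma.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $c$ be as in Theorem \ref{thm:main}, and put
$$y_n(x)=|c(n,x)|^2,\qquad A_n(x)=\log y_n(x),\qquad a_n(x)=\|A_n(x)\|_2=d_\cP(\id,y_n(x)).$$
After discarding a null set and its preimages under the iterates of $f$, we may assume that the cocycle identity holds everywhere. Then $a_0=0$, and \eqref{E:distance} gives
\begin{equation}\label{E:side}
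d_\cP(y_k(x),y_{k+n}(x))=2\ell(c(n,f^kx))=a_n(f^kx).
\end{equation}
By the triangle inequality for the points $\id$, $y_k(x)$ and $y_{k+n}(x)$,
\begin{equation}\label{E:triangle}
|a_{k+n}(x)-a_k(x)|\le a_n(f^kx),\qquad|a_{k+n}(x)-a_n(f^kx)|\le a_k(x).
\end{equation}
In particular every $a_n$ is integrable. Define
$$D=\inf_{n\ge1}\frac1n\int a_n\,\dee\mu,\qquad\beta_{k,n}(x)=a_{k+n}(x)-a_n(f^kx),$$
and note that $|\beta_{k,n}|\le a_k$ for all $n$.

\subsection{The drift}

\begin{lem}\label{L:drift}
There is a Banach limit for which the functions $b_k(x)=\Lim_n\beta_{k,n}(x)$ satisfy
$$\lim_{k\to\infty}\frac{a_k(x)}k=\lim_{k\to\infty}\frac{b_k(x)}k=D\qquad\text{for a.e. }x.$$
\end{lem}

\begin{proof}
Since $b_k\le a_k$, it is enough to show that $\limsup_ka_k/k\le D\le\liminf_kb_k/k$ a.e.

\emph{The upper bound.} Fix $m\ge1$. Summing $a_{i+m}(x)-a_i(x)\le a_m(f^ix)$ over $0\le i<k$ gives
$$\sum_{j=0}^{m-1}\big(a_{k+j}(x)-a_j(x)\big)\le\sum_{i=0}^{k-1}a_m(f^ix).$$
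By Birkhoff's theorem, $a_j(f^kx)=o(k)$ a.e. for each $j$. So by \eqref{E:triangle} the left side is $m\,a_k(x)+o(k)$. The right side is $k\int a_m\,\dee\mu+o(k)$ a.e. As $m$ is arbitrary, $\limsup_ka_k/k\le D$ a.e.

\emph{The choice of $\Lim$.} For $N\ge1$ let $\sigma_N(s)=\frac1N\sum_{n=0}^{N-1}s_n$, a functional on $\ell^\infty(\N,\R)$. Let $\phi(x)$ be the sequence $(\beta_{1,n}(x))_{n\in\N}$, which is bounded by $a_1(x)$. Since $f$ preserves $\mu$, the integrals of its terms telescope:
\begin{equation}\label{E:mean}
\int\sigma_N(\phi(x))\,\dee\mu(x)=\frac1N\int a_N\,\dee\mu\ge D.
\end{equation}
The functions $\sigma_N(\phi)/(1+a_1)$ are bounded by $1$, so they have a weak cluster point $\psi$ in $\rL^2(X,\mu)$. The weak and norm closures of a convex set coincide. Hence for each $j\ge1$ there is a finite convex combination $\omega_j$ of $\sigma_j,\sigma_{j+1},\dots$ such that $\omega_j(\phi)/(1+a_1)$ is within $2^{-j}$ of $\psi$ in $\rL^2(X,\mu)$. It follows that $\omega_j(\phi(x))$ converges for a.e. $x$.

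Let $\Lim$ be a weak$^*$ cluster point of $(\omega_j)_j$ in the dual of $\ell^\infty(\N,\R)$. It is positive and unital. It is shift invariant, because shifting $s$ changes $\omega_j(s)$ by at most $2\|s\|_\infty/j$. So it is a Banach limit, and $b_1(x)=\lim_j\omega_j(\phi(x))$ for a.e. $x$. By \eqref{E:mean} and dominated convergence, $b_1$ agrees a.e. with an integrable function, and $\int b_1\,\dee\mu\ge D$.

\emph{The lower bound.} Apply $\Lim_n$ to the telescoping sum
$$\beta_{k,n}(x)=\sum_{i=0}^{k-1}\beta_{1,\,n+k-1-i}(f^ix).$$
Shift invariance gives $b_k(x)=\sum_{i=0}^{k-1}b_1(f^ix)$. By Birkhoff's theorem, $b_k/k\to\int b_1\,\dee\mu\ge D$ a.e.
\end{proof}

\subsection{The limit operator}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a point $x$ at which the conclusion of Lemma \ref{L:drift} holds, and drop it from the notation. The lemma gives (\ref{I:drift}), and also
$$E_k:=a_k^2-2kDb_k+k^2D^2=o(k^2).$$

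(\ref{I:L2}): Let $\xi_n=A_n/a_n$, with $\xi_n=0$ if $a_n=0$. By the Riesz representation theorem there is $\xi\in\rL^2_{sa}$ with $\|\xi\|_2\le1$ and $\ip{T,\xi}=\Lim_n\ip{T,\xi_n}$ for all $T\in\rL^2_{sa}$. By the Cauchy--Schwarz inequality, Proposition \ref{P:cone}(\ref{I:log}) and \eqref{E:side},
$$\ip{A_k,\xi_{k+n}}\ge a_{k+n}-\|A_{k+n}-A_k\|_2\ge\beta_{k,n}.$$
Applying $\Lim_n$ gives $\ip{A_k,\xi}\ge b_k$. Therefore
$$\|A_k-kD\xi\|_2^2=a_k^2-2kD\ip{A_k,\xi}+k^2D^2\|\xi\|_2^2\le E_k,$$
and so $A_k/k\to D\xi$ in $\rL^2$. This is (\ref{I:L2}), with $\La=\exp(D\xi/2)\in\cP$.

(\ref{I:track}): Fix $k\ge1$ and let $t_n=k/(k+n)$. By \eqref{E:side}, $d_\cP(y_k,y_{k+n})=a_{k+n}-\beta_{k,n}$. Proposition \ref{P:cone}(\ref{I:convex}) and the bound $\beta_{k,n}^2\le a_k^2$ give
\begin{align*}
d_\cP(y_k,y_{k+n}^{t_n})^2&\le(1-t_n)a_k^2+t_n(a_{k+n}-\beta_{k,n})^2-t_n(1-t_n)a_{k+n}^2\\
&\le a_k^2-2(t_na_{k+n})\beta_{k,n}+(t_na_{k+n})^2.
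\end{align*}
As $n\to\infty$ we have $t_na_{k+n}\to kD$. So the last line is a bounded sequence in $n$ whose Banach limit is $E_k$, and its lower limit is at most $E_k$. By (\ref{I:L2}), $\log y_{k+n}^{t_n}=t_nA_{k+n}$ converges in $\rL^2$ to $kD\xi=\log\La^{2k}$. Proposition \ref{P:cone}(\ref{I:lsc}) now yields
$$d_\cP(y_k,\La^{2k})^2\le E_k=o(k^2).$$
This is the first half of (\ref{I:track}). The second half follows from Proposition \ref{P:cone}(\ref{I:power}) with $t=1/2$.

(\ref{I:root}): Proposition \ref{P:cone}(\ref{I:power}) with $t=1/(2k)$ gives
$$d_\cP(|c(k,x)|^{1/k},\La)\le\frac1{2k}\,d_\cP(y_k,\La^{2k})\to0.$$
Convergence in measure follows from (\ref{I:L2}) and Lemma \ref{L:measure}(1) with $F=\exp$.
\end{proof}

\subsection{Measurability}\label{sec:measurability}

It remains to check that our measurability hypothesis holds in the two settings of \cite{BHL}. These are, in order, the settings of Theorems 1.1 and 6.2 there.

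\begin{lem}
Let $g:X\to\GL^2(M,\tau)$. The function $x\mapsto\ell(g(x))$ is measurable in each of the following cases.
\begin{enumerate}
\item $M\subset B(\cH)$ with $\cH$ separable, $g(x)^{\pm1}\in M$ for all $x$, and $g$ is measurable for the strong operator topology of $B(\cK)$, where $\cK$ is $\cH$ or $\rL^2(M,\tau)$.
\item The transformation $y\mapsto g(x)yg(x)^*$ of $(\cP,d_\cP)$ depends measurably on $x$ for the compact-open topology.
\end{enumerate}
\end{lem}

\begin{proof}
(1): For either choice, $\cK$ is separable. Consider the maps $T:X\to M$ such that $x\mapsto\ip{T(x)\eta,\zeta}$ is measurable for all $\eta,\zeta\in\cK$. This class contains $g$ and the constants, and it is closed under linear combinations, adjoints and pointwise norm limits. Expanding in a countable orthonormal basis shows that it is closed under products. There is a sequence of polynomials converging to $(\log s)^2$ uniformly on compact subsets of $(0,\infty)$, so the class contains $T=(\log g^*g)^2$.

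Write $\id=\sum_ie_i$ as a countable sum of projections of finite trace. On positive operators $\tau=\sum_i\tau(e_i\,\cdot\,e_i)$. Each summand is a normal positive functional, hence a countable sum of vector functionals on $\cK$. Thus $4\ell(g(x))^2=\tau(T(x))$ is measurable.

(2): Evaluation at $\id\in\cP$ is continuous for the compact-open topology. By \eqref{E:invariance}, $2\ell(g)=2\ell(g^*)=d_\cP(\id,gg^*)$.
\end{proof}

\end{document}
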